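\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Phib}{\overline\Phi}
\newcommand{\FDR}{\operatorname{FDR}}
\newcommand{\FDP}{\operatorname{FDP}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ut}{\widetilde U}
\newcommand{\Rt}{\widetilde R}

\begin{document}
\title{Is Gaussian Inflation of the Benjamini-Hochberg FDR Typical?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For correlated two-sided Gaussian tests, the false discovery rate (FDR) of the
Benjamini-Hochberg procedure can exceed the nominal level $q$ by an unbounded
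factor. We show that, when the correlation matrix is well conditioned, this
requires an exceptional choice of the signs of the effects. Fix any number of
hypotheses, any effect sizes, and any correlation matrix with eigenvalues at
least $\sigma^2$, and put $L=\log(1/q)$. For small $q$, all but a fraction
$e^{-L^2}$ of the sign patterns satisfy
\[
 \FDR\le q\left\{1+C\,\frac{\log L}{\sigma\sqrt L}\right\}.
\]
Thus the conjecture that the procedure controls the FDR holds to first order
as $q\downarrow0$ under every sign-symmetric prior, at every sparsity and
however large the leading eigenvalues are. At each fixed $q$, it holds
asymptotically for almost all sign patterns if the average absolute
correlation tends to zero, at any rate. Finally, we show that the inflation is
unbounded if either the typicality of the signs or the eigenvalue bound is
dropped.
\end{abstract}

\section{Introduction}

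Let $T=\theta+Z$, where $Z\sim N(0,\Sigma)$ and $\Sigma$ is an $N\times N$
correlation matrix. The hypotheses $H_i:\theta_i=0$ are tested with
\[
 P_i=p(|T_i|),\qquad p(x)=2\Phib(x),
\]
where $\Phib$ is the standard normal tail. We write $\phi$ for the density and
$\lambda=\phi/\Phib$ for the hazard. At level $q$, the Benjamini-Hochberg (BH)
procedure \citep{BH} rejects the $R$ smallest $p$-values, where $R$ is the
largest $k$ with $P_{(k)}\le qk/N$, or zero if there is none. The false
discovery proportion (FDP) is the number of rejected true nulls divided by
$R\vee1$, and $\FDR=\E(\FDP)$. Throughout,
\[
 L=\log(1/q),\qquad u_q=p^{-1}(q).
\]

BH is valid under positive regression dependence \citep{BY}, a property that
two-sided Gaussian $p$-values need not have. Simulations nevertheless suggested
that $\FDR\le q$ for every $\Sigma$ \citep{Reiner,Benjamini}.
\citet{Dobriban} disproved this conjecture. \citet{Lei} then showed that even
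the weaker bound $\FDR\le Cq$ fails, through models with FDR of order
$q\sqrt L$. In the other direction, \citet{Wei} proved a dimension-free upper
bound of order $qL$.

These results concern the worst case. They do not say whether the simulations
were misleading or the counterexamples are exceptional. In the examples of
Dobriban and Lei, one factor pushes the nulls outward while it pulls the
signals toward zero, so the signs of the effects are coordinated with the
noise. We therefore fix $\Sigma$ and the magnitudes $|\theta_i|$, both chosen
adversarially, and ask how many of the $2^N$ sign patterns inflate the FDR.

If $\Sigma\succeq\sigma^2I$, almost none do. Theorem~\ref{thm:main} shows that,
for small $q$,
\[
 \FDR\le q\left\{1+C\,\frac{\log L}{\sigma\sqrt L}\right\}
\]
outside a set of patterns whose relative size is smaller than every power of
$q$. The eigenvalue condition says that each statistic carries some independent
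noise. It allows any number of factors, of any strength compatible with that
noise, and $\sigma$ may tend to zero with $q$.

The theorem applies in particular to the two-groups model with a symmetric
effect distribution. There the worst-case value of $\FDR/q$ tends to one. If a
positive fraction of the effects is bounded away from zero, then $\FDR\le q$
exactly, for all $N$, once $q$ is small (Corollary~\ref{cor:prior}).
Theorem~\ref{thm:fixed} treats a fixed level such as $q=0.05$. It gives
asymptotic control for almost all signs whenever the average absolute
correlation vanishes, with no condition on the rate of decay or on sparsity.
Table~\ref{tab:summary} shows that both hypotheses matter.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & $\Sigma\succeq\sigma^2I$, fixed $\sigma<1$ & Arbitrary $\Sigma$\\
\midrule
Worst signs & $\ge cL^{1/4}$ (Proposition~\ref{prop:aligned})
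 & $\ge c\sqrt L$ \citep{Lei}\\
Random signs & $1+o(1)$ (Corollary~\ref{cor:prior})
 & $\ge c\sqrt L$ (Theorem~\ref{thm:singular})\\
\bottomrule
\end{tabular}
\caption{The supremum of $\FDR/q$ over $N$, $\Sigma$ and the magnitudes, as
$q\downarrow0$. All four entries are $O(L)$ by \citet{Wei}.}
\label{tab:summary}
\end{table}

The closest earlier work is that of \citet{Wei} and \citet{Sun}. Wei introduced
optional stopping over symmetric convex sets into this problem and bounded the
FDR under the global null by $eq$. Lemma~\ref{lem:stopping} adapts his idea.
His argument convexifies the null counts and bounds the effect of the signals
by the linking inequality of \citet{Su}, which costs the factor $L$. We
convexify the entire BH curve, and the main work is to show that doing so
hardly moves the cutoff. Sun identified coherent movement of the signals as a
source of inflation, through an expansion for weak correlation and dense
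signals. He asked what happens for sparse signals and for exchangeable designs
with strong correlation. Our results cover these regimes for symmetric effects.
\citet{ShangGuo} bound the FDR when correlations decay at a prescribed rate in
the index distance. \citet{Zhang} proves exact control under the global null
for each fixed $N$ at small levels, and under sparsity or block conditions.

Our constants are universal but very large. We do not obtain a useful
finite-sample bound at $q=0.05$, and we do not settle the worst-case
conjecture of \citet{Lei}.

\section{Upper bound for typical signs}

\subsection{Main result}

Fix magnitudes $\mu\in[0,\infty)^N$. For $\epsilon\in\{-1,1\}^N$, let
$\FDR(\epsilon)$ be the FDR when $\theta_i=\epsilon_i\mu_i$. Put
\[
 \pi(t)=N^{-1}\#\{i:\mu_i\le t\}\le1 .
\]

\begin{theorem}\label{thm:main}
There are universal constants $C<\infty$ and $q_0>0$ with the following
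property. Suppose that $q\le q_0$, $\Sigma\succeq\sigma^2I$ and
$\sigma\sqrt L\ge C\log L$. Then, for every $N$ and $\mu$,
\[
 \FDR(\epsilon)\le q\left\{\pi(1/L)+C\,\frac{\log L}{\sigma\sqrt L}\right\}
\]
for all but at most a fraction $e^{-L^2}$ of the sign patterns $\epsilon$.
\end{theorem}

Call the law of a random $\theta$ \emph{sign-symmetric} if it is invariant under
a change of sign of any one coordinate. In that case $\theta$ is drawn
independently of $Z$ and the FDR is also averaged over $\theta$.

\begin{corollary}\label{cor:prior}
Fix $\sigma\in(0,1]$, and consider all $N$, all $\Sigma\succeq\sigma^2I$ and all
sign-symmetric laws.
\begin{enumerate}
\item[(a)] The supremum of $\FDR/q$ over these models is bounded on $(0,1)$ and
tends to $1$ as $q\downarrow0$.
\item[(b)] For each $t>0$ there is $q_1(\sigma,t)>0$ such that $\FDR\le q$
whenever $q\le q_1$ and $N^{-1}\sum_i\Pp(|\theta_i|>t)\ge t$.
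\end{enumerate}
\end{corollary}

The next theorem holds at every nominal level.

\begin{theorem}\label{thm:fixed}
Fix $q\in(0,1)$ and $\sigma>0$. Consider a sequence of models with arbitrary
magnitudes, $\Sigma\succeq\sigma^2I$ and $N^{-2}\sum_{i,j}|\Sigma_{ij}|\to0$.
For every $t>0$, the fraction of sign patterns with $\FDR(\epsilon)>q+t$ tends
to zero. In particular, $\limsup\FDR\le q$ under sign-symmetric laws.
\end{theorem}

Both theorems follow from one estimate. Let $U=p^{-1}(qR/N)$ be the BH cutoff,
with $U=\infty$ if $R=0$.

\begin{proposition}\label{prop:key}
There is a universal $C_0$ with the following property. Suppose that
$q\in(0,1)$, $\Sigma\succeq\sigma^2I$, $\sigma^2\le1/2$,
$u_0\ge\max(u_q,C_0)$ and $\sigma u_0\ge C_0\log u_0$. Then all but at most a
fraction $e^{-u_0^4}$ of the sign patterns satisfy
\[
 \E\bigl[\FDP\,\1\{U\ge u_0\}\mid\epsilon\bigr]
 \le q\left\{\pi(u_0^{-2})+C_0\frac{\log u_0}{\sigma u_0}\right\}.
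\]
\end{proposition}

\subsection{Roadmap}

We draw the signs uniformly and condition on the common factors $G$. The
conditional mean of the BH curve is then an even function of $G$. It is also
convex, apart from coordinates whose conditional mean reaches the threshold.
A convex majorant defines a cutoff $\Ut$ that obeys an optional stopping
inequality with constant $1+o(1)$, and this inequality tolerates an error of
$o(\sigma)$ in the cutoff.

It remains to compare $U$ with $\Ut$. If the nonconvex coordinates carry
appreciable weight, they force both cutoffs to occur almost at once. Otherwise
the two curves nearly agree, and the cutoffs can differ only if the curve
almost touches the rejection line and then recedes. We exclude such near misses
by a dichotomy. If the coordinates near the threshold are appreciably
correlated, the curve is strictly convex in $G$ and rarely takes a prescribed
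value. If they are not, Gaussian integration by parts shows that the curve is
increasing.

Until Subsection~\ref{sec:proofs} we work under the hypotheses of
Proposition~\ref{prop:key}. The letters $C,c$ denote positive universal
constants, and we take $C_0$ large without further comment. The Gaussian facts
we use are collected in Appendix~\ref{app}.

\subsection{Population quantities}

Put $\rho=\sqrt{1-\sigma^2}$. There are unit vectors $e_j$ such that
\[
 Z_j=\rho g_j+\sigma\xi_j,\qquad g_j=\langle e_j,G\rangle,
\]
where $G$ and $\xi$ are independent standard Gaussian vectors. Let the signs
$\epsilon_j$ be uniform and independent of each other and of $(G,\xi)$. Given
$G$, the $T_j$ are independent. Set
\[
 h=\frac{600\log u_0}{u_0},\qquad \eta(u)=u^{-140},\qquad
 u_1=p^{-1}(q/N)-h .
\]
Then $1/u_0\le h\le\sigma$, and by Lemma~\ref{lem:tails},
\begin{equation}\label{eq:h}
 p(u)/p(u+h)\ge e^{hu}\ge u^{600}\qquad(u\ge u_0).
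\end{equation}

The \emph{grid} consists of the points $p^{-1}(qk/N)$, $1\le k\le N$. Let
$\mathcal T$ be its intersection with $[u_0,u_1]$. For $u\in[u_0,u_1]$,
\eqref{eq:h} gives $Np(u)/q\ge u^{600}$, so $[u,u+u^{-2}]$ contains a grid
point. The cutoff $U$ is the smallest grid point at which
\[
 \widehat R(u)=\frac{q\,\#\{j:|T_j|\ge u\}}{Np(u)}
\]
is at least one.

To each coordinate $j$ we attach four \emph{terms} $\alpha$, one for each
choice of $\nu_\alpha=\pm\mu_j$ and $w_\alpha=\pm e_j$. Write
\[
 y_\alpha=\nu_\alpha+\rho\langle w_\alpha,G\rangle,\qquad
 z_\alpha(u)=\frac{u-y_\alpha}\sigma,\qquad
 \omega(u)=\frac q{2Np(u)} .
\]
Averaging over $\epsilon$ and $\xi$ gives the population curve
\[
 \bar R(u)=\E[\widehat R(u)\mid G]=\omega(u)\sum_\alpha\Phib(z_\alpha(u)).
\]
Let $\psi(z)=\Phib(z)$ for $z\ge0$ and $\psi(z)=1/2-\phi(0)z$ for $z<0$. This
function is convex, is of class $C^2$, and satisfies $\psi\ge\Phib$. Define
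\[
 \Rt(u)=\omega(u)\sum_{\alpha:\,\nu_\alpha<u}\psi(z_\alpha(u))
 +\omega(u)\,\#\{\alpha:\nu_\alpha\ge u\}\ \ge\ \bar R(u).
\]
Let $\bar R_0(u)$ and $\Rt_0(u)$ be the same sums restricted to the nearly null
coordinates, those with $\mu_j\le u^{-2}$. Both $\Rt(u)$ and $\Rt_0(u)$ are
convex in $G$. They are also even in $G$, because $w_\alpha$ and $-w_\alpha$
occur with the same shift. This evenness is what the random signs provide.

We discard very large factor values through
\[
 \Xi=\frac1N\sum_j|g_j|\,e^{2g_j^2/9}\,\1\{|g_j|>3u_0\}.
\]
Integration and Markov's inequality give $\Pp(\Xi>1)\le2e^{-5u_0^2/2}\le q/u_0$,
since $q\ge p(u_0)$. On $\{\Xi\le1\}$, for all $u\ge u_0$,
\begin{equation}\label{eq:large}
 4\omega(u)\sum_j|g_j|\,\1\{|g_j|>3u\}\le4N\omega(u)e^{-2u^2}\le e^{-u^2}.
\end{equation}

Call $j$ \emph{saturated at $u$} if $\mu_j+\rho|g_j|\ge u-2\sigma$, and let
$S(u)$ be $4\omega(u)$ times the number of such coordinates. The next lemma
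shows that these coordinates either force a crossing or can be ignored.

\begin{lemma}\label{lem:sat}
Let $u\ge u_0$.
\begin{enumerate}
\item[(a)] If $S(u)\ge u^{-150}$ and $u+2h\le u_1$, then $\bar R(u')\ge2$ for
some $u'\in\mathcal T\cap[u+h,u+2h]$.
\item[(b)] If $S(u)<u^{-150}$ and $\Xi\le1$, then
$\Rt_0(u)-\bar R_0(u)\le\Rt(u)-\bar R(u)\le\eta(u)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take any grid point $u'$ in the interval. Each coordinate saturated at
$u$ has a term with $z_\alpha(u')\le2+2h/\sigma\le4$. By \eqref{eq:h},
$\bar R(u')\ge\Phib(4)u^{600}S(u)/4\ge2$.

For (b), an unsaturated coordinate has $\nu_\alpha<u$ and $z_\alpha>2$ for all
four terms, so it contributes equally to the two curves. For a saturated
coordinate, each summand changes by a nonnegative amount that is at most
$1+|g_j|/\sigma\le1+u|g_j|$. By \eqref{eq:large}, the total change is at most
$(1+3u^2)S(u)+ue^{-u^2}\le\eta(u)/2$.
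\end{proof}

\subsection{A convex cutoff}

Define
\[
 \Ut=\min\bigl\{u\in\mathcal T:\ \Rt(u)\ge1+\eta(u)\ \text{ or }\
 \Rt_0(u)\ge1-1/u_0\bigr\},
\]
with $\Ut=u_0\vee u_1$ if the set is empty. It depends on $G$ alone and takes
finitely many values. Each event $\{\Ut>v\}$ is a symmetric convex set of values
of $G$. The conditional null tail ratio and its local envelope are
\[
 \Lambda_j(u)=\frac{\Pp(|Z_j|\ge u\mid G)}{p(u)},\qquad
 \Lambda_j^*(v)=\sup_{|u-v|\le3h}\Lambda_j(u).
\]

\begin{lemma}\label{lem:stopping}
For every $j$, $\E\Lambda_j^*(\Ut)\le1+Ch/\sigma$.
\end{lemma}

\begin{proof}
Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density. The ratio $\Lambda_j(u)$ is a
function of $x=g_j$. By Bayes' formula, its product with $\phi(x)$ is the
density of $g_j$ given $|Z_j|\ge u$. This density is
$\{f_u(x)+f_u(-x)\}/2$, where
\[
 f_u(x)=\E[\phi_\sigma(x-\rho Z_j)\mid Z_j\ge u].
\]
For $u\ge u_0/2$, the conditional law of $Z_j-u$ is stochastically smaller than
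that of $2E/u_0$, with $E$ standard exponential. Hence, for $v\ge u_0$ and
$|u-v|\le3h$,
\[
 f_u(x)\le k(x-\rho v),\qquad
 k(y)=\E\,\phi_\sigma\bigl((|y|-3h-2E/u_0)_+\bigr).
\]
The function $k$ is even and nonincreasing in $|y|$, and
$\int k=1+2\phi_\sigma(0)(3h+2/u_0)\le1+Ch/\sigma$.

List the possible values of $\Ut$ as $v_1<\dots<v_m$. Put $F_0=1$ and
$F_n(x)=\Pp(\Ut>v_n\mid g_j=x)$, so that $F_m=0$. By Lemma~\ref{lem:gauss}(a),
$F_n$ is even and nonincreasing in $|x|$, and so is the convolution $k*F_n$.
Summation by parts gives
\begin{align*}
 \E\Lambda_j^*(\Ut)
 &\le\sum_{n=1}^m\int k(x-\rho v_n)\{F_{n-1}(x)-F_n(x)\}\dd x\\
 &=\int k+\sum_{n<m}\{(k*F_n)(\rho v_{n+1})-(k*F_n)(\rho v_n)\}\le\int k .
 \qedhere
\end{align*}
\end{proof}

\subsection{Localizing the BH cutoff}

Call $u\in\mathcal T$ a \emph{near miss} if $u<\Ut-2h$ and
$\bar R(u)>1-\eta(u)$. Let $\mathcal U$ be the union of $[\Ut-2h,\Ut+3h]$ and
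the set of near misses, and let
\[
 \mathcal A=\{\bar R_0(\Ut)\ge1-2/u_0\}.
\]
Both $\mathcal U$ and $\mathcal A$ are determined by $G$.

\begin{lemma}\label{lem:local}
There is an event $\mathcal F$ with $\Pp(\mathcal F)\le e^{-2u_0^4}$ such that,
on $\{\Xi\le1\}\setminus(\mathcal F\cup\mathcal A)$, the inequalities
$u_0\le U<\infty$ imply $U\in\mathcal U$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the event that, for some $u\in\mathcal T$, either
\[
 \bar R(u)\le1-\eta(u)\ \text{ and }\ \widehat R(u)\ge1,
 \qquad\text{or}\qquad
 \bar R(u)\ge1+\eta(u)/2\ \text{ and }\ \widehat R(u)<1 .
\]
At the grid point with $Np(u)/q=k$, the variable $k\widehat R(u)$ is
conditionally a sum of independent indicators with mean $k\bar R(u)$. Chernoff's
inequality bounds the failure probability there by $e^{-k\eta(u)^2/12}$. Since
$k\ge u^{600}$, we have $k\eta(u)^2\ge u_0^{20}\sqrt k$. Summing over $k$ bounds
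$\Pp(\mathcal F)$ as claimed.

Work on the stated event. If $u_0\le U<\Ut-2h$, then $U\in\mathcal T$ and
$\widehat R(U)\ge1$, so $U$ is a near miss. It remains to show that
$U\le\Ut+3h$. This is clear if $\Ut\ge u_1-2h$, because $U\le u_1+h$. Otherwise
one of the two stopping conditions holds at $\Ut$. If $S(\Ut)\ge\Ut^{-150}$,
Lemma~\ref{lem:sat}(a) gives $U\le\Ut+2h$. If not, Lemma~\ref{lem:sat}(b) and
the exclusion of $\mathcal A$ give $\Rt_0(\Ut)<1-1/u_0$. Hence
$\Rt(\Ut)\ge1+\eta(\Ut)$. Then $\bar R(\Ut)\ge1+\eta(\Ut)/2$, and $U\le\Ut$.
\end{proof}

\subsection{Near misses}

Partition $[u_0,\infty)$ into consecutive cells of the form $J=[a,a+a^{-2})$.
For such a cell, put
\[
 W_J=1+\frac1N\sum_j\Lambda_j(a),\qquad
 \mathcal N_J=\{\Xi\le1\text{ and $J$ contains a near miss}\}.
\]
Note that $\E W_J=2$.

\begin{lemma}\label{lem:near}
For every cell, $\E[W_J\1_{\mathcal N_J}]\le Ca^{-4}$.
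\end{lemma}

The rest of this subsection proves the lemma.

\subsubsection{Preliminaries}

Fix the cell, and write $W=W_J$ and $J^+=[a,a+3a^{-2}]$. Define weights, their
total, and their overlap by
\[
 b_\alpha=\omega(a)\{\Phib(z_\alpha(a))+e^{-2a^2}\},\qquad
 B=\sum_\alpha b_\alpha,\qquad
 Q=\sum_{\alpha,\beta}b_\alpha b_\beta\langle w_\alpha,w_\beta\rangle^2 .
\]
The constants $e^{-2a^2}$ contribute at most $e^{-a^2}$ to $B$. By
\eqref{eq:floor} and $1/\sigma\le a$,
\begin{equation}\label{eq:lip}
 |\nabla\log f|\le Ca^2\qquad\text{for }f\in\{b_\alpha,B,Q,W\},
\end{equation}
where the gradient is in $G$. If $u\in J^+$ and $G$ moves by at most $a^{-2}$,
then $z_\alpha(u)$ differs from the original $z_\alpha(a)$ by at most $4/a$.
So \eqref{eq:floor} also shows that, after such a move,
\begin{equation}\label{eq:comp}
 c\,b_\alpha\le\omega(u)\{\Phib(z_\alpha(u))+e^{-2a^2}\}\le C\,b_\alpha,
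\end{equation}
with $b_\alpha$ evaluated at the original point.

On $\mathcal N_J$, let $u_*$ be the first near miss in $J$. Neither stopping
condition holds at any point of $\mathcal T\cap[u_0,u_*+2h]$. Together with
Lemma~\ref{lem:sat}(a) and \eqref{eq:comp}, this gives
\begin{equation}\label{eq:facts}
 S(u_*)\le a^{-150},\qquad \bar R_0(u_*)<1-1/a,\qquad B\le C,\qquad
 |M-1|\le a^{-140},
\end{equation}
where $M=\max_{u\in\mathcal T\cap J}\Rt(u)$.

\subsubsection{The regime $Q>a^{-40}$}

Put $\kappa_\alpha=\sum_\beta b_\beta\langle w_\alpha,w_\beta\rangle^2$. Then
$\kappa_\alpha\le B$ and $Q=\sum_\alpha b_\alpha\kappa_\alpha$. For a small
constant $c_1$, let
\[
 A_\alpha=\mathcal N_J\cap\{\kappa_\alpha\ge c_1a^{-40},\
 |\langle w_\alpha,G\rangle|\le3a\}.
\]
On $\mathcal N_J\cap\{Q>a^{-40}\}$ we have $B\le C$, so the terms with
$\kappa_\alpha\ge c_1a^{-40}$ have total weight at least $ca^{-40}$. By
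\eqref{eq:large}, those with $|\langle w_\alpha,G\rangle|>3a$ have total weight
at most $2e^{-a^2}$. Hence
\begin{equation}\label{eq:cover}
 \1_{\mathcal N_J}\1\{Q>a^{-40}\}\le Ca^{40}\sum_\alpha b_\alpha\1_{A_\alpha}.
\end{equation}

Fix $\alpha$ and a line parallel to $w_\alpha$, parametrized by
$t=\langle w_\alpha,G\rangle$. Divide it into intervals of length $a^{-2}$, and
let $I$ be an interval containing a point $G_*\in A_\alpha$. Consider a term
$\beta$ whose coordinate is unsaturated at $u_*$ when $G=G_*$. Throughout $I$,
and for all $u\in J$, it has $\nu_\beta<u$ and $z_\beta(u)\ge1$. For $z\ge1$ we
have $\psi''(z)=z\phi(z)\ge\Phib(z)$. The remaining terms are convex, and their
total weight at $G_*$ is at most $Ca^{-150}$. Since $\rho\ge\sigma$,
\eqref{eq:comp} gives, on $I$ and for every $u\in J$,
\[
 \partial_t^2\Rt(u)\ge c\,\kappa_\alpha(G_*)-Ca^{-150}-Ce^{-a^2}\ge ca^{-40}.
\]
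So $M$ is $ca^{-40}$-strongly convex on $I$. On each of its two monotone
branches, it varies by at least $ca^{-40}l^2/2$ over any interval of length $l$.
By \eqref{eq:facts}, $A_\alpha\cap I$ has length at most $Ca^{-50}$, which is a
fraction $Ca^{-48}$ of $I$.

By \eqref{eq:lip} and $|t|\le3a+1$, the function $Wb_\alpha\phi(t)$ varies by a
bounded factor on $I$, and $B\le C$ there. Summing over intervals and
integrating over lines yields
\[
 \E[Wb_\alpha\1_{A_\alpha}]\le Ca^{-48}\,\E[Wb_\alpha\1\{B\le C\}].
\]
We sum over $\alpha$ and use \eqref{eq:cover} to obtain
\begin{equation}\label{eq:regime1}
 \E[W\1_{\mathcal N_J}\1\{Q>a^{-40}\}]\le Ca^{-8}.
\end{equation}

\subsubsection{The regime $Q\le a^{-40}$}

\noindent\textbf{Step 1: the slope of the population curve.}
Let $r=1/\lambda$ be the Mills ratio. For $u\in J^+$ define
\[
 \Gamma_u(y)=\int_u^\infty r(t)\phi_\sigma(t-y)\dd t .
\]
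Write $z=(u-y)/\sigma$. Integration by parts gives
\[
 \Gamma_u'(y)=r(u)\frac{\phi(z)}\sigma+\int_u^\infty r'(t)\phi_\sigma(t-y)\dd t .
\]
Since $-t^{-2}<r'(t)<0$, we have
\begin{equation}\label{eq:Gamma}
 0\le\Gamma_u\le r(u)\Phib(z),\qquad
 \Bigl|\Gamma_u'-r(u)\frac{\phi(z)}\sigma\Bigr|\le\frac{\Phib(z)}{u^2}.
\end{equation}
Moreover, $r'(t)=tr(t)-1$ and
$\int_u^\infty tr(t)\phi_\sigma(t-y)\dd t=y\Gamma_u+\sigma^2\Gamma_u'$. Therefore
\[
 \Phib(z)-r(u)\frac{\phi(z)}\sigma=y\Gamma_u(y)-\rho^2\Gamma_u'(y).
\]
For a vector field $Y$, let $\delta(Y)=\langle G,Y\rangle-\operatorname{div}Y$.
Since $\omega'=\lambda\omega$, summing the last identity over the terms gives
\begin{equation}\label{eq:slope}
 \bar R'(u)=D(u)+\lambda(u)\,\delta(Y_u),
\end{equation}
where
\[
 D(u)=\lambda(u)\omega(u)\sum_\alpha\nu_\alpha\Gamma_u(y_\alpha),\qquad
 Y_u=\rho\,\omega(u)\sum_\alpha\Gamma_u(y_\alpha)w_\alpha .
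\]

\medskip\noindent\textbf{Step 2: the drift is positive.}
We claim that, on $\mathcal N_J$,
\begin{equation}\label{eq:drift}
 D(u)\ge ca^{-5}\qquad(u_*\le u\le a+3a^{-2}).
\end{equation}
Pair the two terms of coordinate $j$ that share $w_\alpha$. They have
$y_\pm=\pm\mu_j+m$ with $|m|\le|g_j|$, and corresponding values $z_+\le z_-$.
The pair contributes $\omega(u)$ times
\[
 d=\mu_j\lambda(u)\{\Gamma_u(y_+)-\Gamma_u(y_-)\}.
\]

If $j$ is saturated at $u_*$, then \eqref{eq:Gamma} gives
$d\ge-\mu_j\Phib(z_-)\ge-(1+|g_j|)$. Here we used
$\mu_j\le|m|+(\mu_j-m)_+$ and $z_-\ge(\mu_j-m)/\sigma$. By \eqref{eq:large} and
\eqref{eq:facts}, these pairs contribute at least $-Ca^{-149}$ in total.

If $j$ is unsaturated at $u_*$, then $z_+\ge2$. For $z\ge0$, \eqref{eq:Gamma}
gives $\lambda(u)\Gamma_u'\ge\phi(z)/(2\sigma)$. Also
$\Phib(z_-)\le e^{-\mu_j}\Phib(z_+)$, because $\lambda\ge3/4$ on $[0,\infty)$.
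Hence
\[
 d\ge\frac{\mu_j}2\{\Phib(z_+)-\Phib(z_-)\}
 \ge\frac{\mu_j(1-e^{-\mu_j})}4\{\Phib(z_+)+\Phib(z_-)\}\ge0 .
\]
The last coefficient is at least $ca^{-4}$ when $\mu_j>u_*^{-2}$. By
\eqref{eq:facts}, the unsaturated coordinates with $\mu_j>u_*^{-2}$ contribute
at least
\[
 \bar R(u_*)-\bar R_0(u_*)-S(u_*)\ge\frac1{2a}
\]
to $\bar R(u_*)$. By \eqref{eq:comp}, they contribute at least $c/a$ to
$\bar R(u)$. This proves \eqref{eq:drift}.

\medskip\noindent\textbf{Step 3: the divergence is small.}
For $u\in J^+$, \eqref{eq:Gamma}, \eqref{eq:comp} and \eqref{eq:floor} give
$\omega(u)\Gamma_u(y_\alpha)\le Cb_\alpha$ and
$\omega(u)|\Gamma_u'(y_\alpha)|\le Cab_\alpha$. Thus
\[
 |Y_u|^2\le C\sum_{\alpha,\beta}b_\alpha b_\beta|\langle w_\alpha,w_\beta\rangle|
 \le CB\sqrt Q,\qquad
 \|\nabla Y_u\|_{\mathrm{HS}}^2\le Ca^2Q .
\]
Put
\[
 \chi=\frac{\sqrt W}{(1+B)(1+a^{40}Q)} .
\]
By \eqref{eq:lip}, $|\nabla\chi|\le Ca^2\chi$. The preceding bounds give
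$\chi^2|Y_u|^2\le CWa^{-20}$ and
$\chi^2\|\nabla Y_u\|_{\mathrm{HS}}^2\le CWa^{-38}$. We have
$\chi\delta(Y_u)=\delta(\chi Y_u)+\langle\nabla\chi,Y_u\rangle$, so
Lemma~\ref{lem:gauss}(b) yields
\begin{equation}\label{eq:div}
 \E[\chi^2\delta(Y_u)^2]
 \le C\,\E\bigl[a^4\chi^2|Y_u|^2+\chi^2\|\nabla Y_u\|_{\mathrm{HS}}^2\bigr]
 \le Ca^{-16}.
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
On $\mathcal N_J$, choose a grid point $u_2\in[a+2a^{-2},a+3a^{-2}]$. It
precedes $\Ut$, so $\bar R(u_2)-\bar R(u_*)\le2a^{-140}$. Since
$u_2-u_*\ge a^{-2}$, integrating \eqref{eq:slope} and using \eqref{eq:drift}
gives
\[
 \int_{J^+}|\delta(Y_u)|\dd u\ge ca^{-8},
 \qquad\text{and hence}\qquad
 \int_{J^+}\delta(Y_u)^2\dd u\ge ca^{-14}.
\]
On $\mathcal N_J\cap\{Q\le a^{-40}\}$ we also have $W\le C\chi^2$. Therefore,
by \eqref{eq:div},
\[
 \E[W\1_{\mathcal N_J}\1\{Q\le a^{-40}\}]
 \le Ca^{14}\int_{J^+}\E[\chi^2\delta(Y_u)^2]\dd u\le Ca^{-4}.
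\]
Together with \eqref{eq:regime1}, this proves Lemma~\ref{lem:near}.\qed

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $R_i$ and $U_i$ be the rejection count and cutoff when $P_i$ is replaced by
zero. As in \citet{BY}, $H_i$ is rejected exactly when $|T_i|\ge U_i$, and then
$U=U_i$ and $R=R_i=Np(U_i)/q$. Given $(G,\epsilon)$, a null statistic $T_i$ is
independent of $U_i$. Hence
\[
 \E[\FDP\,\1\{U\in\mathcal U\}\mid G,\epsilon]
 =\frac qN\sum_{i:\,\mu_i=0}
 \E[\Lambda_i(U_i)\1\{U_i\in\mathcal U\}\mid G,\epsilon].
\]
For $u$ in the cell $[a,a+a^{-2})$ we have $\Lambda_i(u)\le2\Lambda_i(a)$. On
$\{\Xi\le1\}$, the right side is therefore at most
\[
 X+2q\sum_JW_J\1_{\mathcal N_J},\qquad
 X=\frac qN\sum_{j:\,\mu_j\le u_0^{-2}}\Lambda_j^*(\Ut).
\]

On $\mathcal A$ we use $\FDP\le1$ instead. If $\mu_j\le u^{-2}$, then
\[
 \Pp(|T_j|\ge u\mid G)\le p(u-u^{-2})\Lambda_j(u-u^{-2})
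 \le(1+C/u)\,p(u)\Lambda_j^*(u).
\]
So $\bar R_0(\Ut)\le(1+C/u_0)X$, and hence $1\le(1+C/u_0)X$ on $\mathcal A$.

We apply these two bounds on $\mathcal A^c$ and $\mathcal A$, respectively. By
Lemma~\ref{lem:local}, for every $\epsilon$,
\[
 \E[\FDP\,\1\{U\ge u_0\}\mid\epsilon]
 \le\Bigl(1+\frac C{u_0}\Bigr)\E X+2q\sum_J\E[W_J\1_{\mathcal N_J}]
 +\Pp(\Xi>1)+\Pp(\mathcal F\mid\epsilon).
\]
Lemma~\ref{lem:stopping} gives $\E X\le q\pi(u_0^{-2})(1+Ch/\sigma)$. By
Lemma~\ref{lem:near}, the sum over cells is at most
$C\int_{u_0}^\infty a^{-2}\dd a=C/u_0$. We have seen that
$\Pp(\Xi>1)\le q/u_0$.

Only the last term depends on $\epsilon$. By Markov's inequality, it exceeds
$q/u_0$ for at most a fraction $u_0e^{-2u_0^4}/q\le e^{-u_0^4}$ of the patterns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:key} with $u_0=u_q$ and with $\sigma/\sqrt2$ in
place of $\sigma$. Always $U\ge u_q$, and $L\le u_q^2\le2L$ for small $q$.
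\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prior}]
Given the magnitudes, the signs may be taken uniform. For small $q$,
Theorem~\ref{thm:main} gives
\[
 \frac{\FDR}q\le\E\,\pi(1/L)+C\,\frac{\log L}{\sigma\sqrt L}+e^{L-L^2}.
\]
This proves (b) and the upper limit in (a). The model $\Sigma=I$, $\theta=0$
has $\FDR=q$. For $q$ bounded away from zero, use $\FDR\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
It suffices to treat subsequences along which the empirical law of the
magnitudes converges on $[0,\infty]$, say to $\varpi$, and the null proportion
converges to some $\pi_0$. The average of the $p$-value CDFs does not depend on
the signs. It converges on $(0,1]$ to a continuous concave function $F$ with
\[
 F'(s)=\int_{[0,\infty)}e^{-m^2/2}\cosh\{m\,p^{-1}(s)\}\,\varpi(\mathrm dm).
\]
Let $\widehat F$ be the empirical CDF of the $p$-values and $\widehat F_0$ the
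contribution of the nulls. By Lemma~\ref{lem:gauss}(c), their variances at each
point tend to zero. By monotonicity, $\widehat F\to F$ and
$\widehat F_0(s)\to\pi_0s$ in probability, uniformly on each $[s_0,1]$ with
$s_0>0$ and uniformly over the sign patterns.

Suppose that $F(s_0)>s_0/q$ for some $s_0>0$. Then $\tau=qR/N\ge s_0$ with
probability tending to one, and $\FDP=q\widehat F_0(\tau)/\tau\to\pi_0q$. The
claim follows for every pattern.

Otherwise $F(s)\le s/q$ for all $s$. Equality at one point would force
$F'=1/q$ on an interval, by concavity. But $F'$ is strictly decreasing unless
$\varpi$ is supported on $\{0,\infty\}$, in which case $F'\le1$. So the
inequality is strict, and $\Pp(U<u_0\mid\epsilon)\to0$ uniformly in $\epsilon$
for each fixed $u_0$. Now apply Proposition~\ref{prop:key} with $u_0$
arbitrarily large.
\end{proof}

\section{Lower bounds}

\subsection{Main results}

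The first result shows that the exceptional set in Theorem~\ref{thm:main} can be
nonempty. Its proof is a simple instance of the weak-factor mechanism of
\citet{Lei}.

\begin{proposition}\label{prop:aligned}
There is $c>0$ such that, for all small $q$ and every $\sigma<1$, some model
with $\Sigma\succeq\sigma^2I$ has $\FDR\ge cqL^{1/4}$. The noise is
equicorrelated and the nonzero effects are equal.
\end{proposition}

The second shows that random signs do not suffice when $\Sigma$ is nearly
singular.

\begin{theorem}\label{thm:singular}
There is $c>0$ such that, for all small $q$, there are $N$, $\mu$ and a positive
definite correlation matrix $\Sigma$ with
$2^{-N}\sum_\epsilon\FDR(\epsilon)\ge cq\sqrt L$.
\end{theorem}

Both proofs use the fact that $\widehat R(u)\ge1$ implies $U\le u$, whether or
not $u$ is a grid point.

\subsection{Proof of Proposition~\ref{prop:aligned}}

Define $b>0$ by $e^{-3b^2/2}=q/4$. Take
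$T_j=\theta_j-rZ_0+\sqrt{1-r^2}\,\xi_j$, with $Z_0$ and the $\xi_j$ independent
standard normals. Half of the $\theta_j$ are zero and half equal $3br$. The
smallest eigenvalue of $\Sigma$ is $1-r^2$.

By Lemma~2.11 of \citet{Lei}, as $r\downarrow0$,
\[
 \frac{\Pp(|rz+\sqrt{1-r^2}\,\xi_1|\ge a/r)}{p(a/r)}
 \longrightarrow e^{-a^2/2}\cosh(az)
\]
uniformly for bounded $a\ge0$ and $z$. Condition on $Z_0=b+t$ with
$0\le t\le\sqrt b$, and let $N\to\infty$ and then $r\downarrow0$. The null and
non-null parts of $\widehat R(a/r)$ converge, uniformly for bounded $a$, to
\[
 \frac q2e^{-a^2/2}\cosh(aZ_0)\qquad\text{and}\qquad
 \frac q2e^{-a^2/2}\cosh\{a(2b-t)\}.
\]
The first is at most $qe^{Z_0^2/2}$, which is small because $Z_0^2/2\sim L/3$.
At $a=Z_0+s$, the second lies between $e^{E}$ and $2e^{E}$, where
\[
 E=s(b-2t)-s^2/2-3t^2/2 .
\]
For large $b$, we have $E\le-b/2$ when $s\le-1$, and $E>0$ when $s=2$. So in the
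limit $|rU-Z_0|\le2$. The FDP equals the null part of $\widehat R(U)$, so its
lower limit is at least $(q/4)e^{Z_0^2/2-2}$. Integrating against $\phi$ over
$[b,b+\sqrt b]$ and applying Fatou's lemma gives $\FDR\ge cq\sqrt b$ for small
$r$ and large $N$.\qed

\subsection{Proof of Theorem~\ref{thm:singular}}

The idea is to make the BH curve tangent to the rejection line at many points.
A tiny group of signals then selects the tangency that is most favorable to the
nulls, as the adversary in \citet{Su} does.

\medskip\noindent\textbf{Tangent lines.}
Put $s(u)=p(u)/q$, $n=\lceil q^{-1/10}\rceil$, $w=1/(2n)$ and
$K=\lfloor\log_2n\rfloor-3$. Define $t_k$ by $s(t_k)=2^{-k-2}$ for
$1\le k\le K+1$. For small $q$, all $t_k$ lie in $(u_q,3u_q/2)$, and
$s(t_K)\ge4w$. Let $\ell_k$ be the tangent at $t_k$ to the strictly convex
function $s$, and let $\ell=\max_{k\le K}\ell_k$.

As $q\downarrow0$, $s(t_k+x/t_k)/s(t_k)\to e^{-x}$ together with its derivative,
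uniformly in $k$ and locally uniformly in $x$. So the corners of $\ell$ lie at
distance of order $L^{-1/2}$ from the tangency points, and at each corner
$\ell\le(1-c)s$. Consequently, for $d=c_2L^{-1/2}$ with $c_2$ a small constant,
the following hold.
\begin{enumerate}
\item[(i)] On $|u-t_k|\le2d$, the line $\ell_k$ is strictly the largest, and
$2w<\ell_k<1/5$.
\item[(ii)] If $|z|\le d$ and $u\ge u_q$ is not a tangency point, then
$\{\ell(u-z)+\ell(u+z)\}/2<s(u)$.
\end{enumerate}
Indeed, the average in (ii) equals $\ell(u)$ unless $u$ is within $d$ of a
corner. In that case it exceeds $\ell(u)$ by at most $Cc_2s(u)$.

\medskip\noindent\textbf{The model.}
For a small $\gamma>0$, depending on $q$, put $m=4u_q\gamma$ and
\[
 g(u)=\max_{k\le K}\{\ell_k(u)+\gamma t_{k+1}\},\qquad
 b(u)=\min\Bigl\{\tfrac14,\ \bigl(g(u)+\gamma(u-2u_q)-w-nm\bigr)_+\Bigr\}.
\]
The function $b$ is continuous and decreases from $b(0)=1/4$ to zero. Let
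$Z_0,X_0,\dots,X_n$ be independent standard normals, and use the design in
Table~\ref{tab:design}. We let $N\to\infty$ with these limiting proportions.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Type & Mass & Magnitude & Noise\\
\midrule
Null block $i$, $1\le i\le n$ & $w$ & $0$ & $X_i$\\
Remaining nulls & $1/4-nm$ & $0$ & $X_0$\\
Background signals & $1/4$ & mass $b(u)$ above $u$ & $Z_0$\\
Detector block $i$, $1\le i\le n$ & $m$ & uniform on $[2u_q,4u_q]$ & $X_i$\\
\bottomrule
\end{tabular}
\caption{The construction for Theorem~\ref{thm:singular}. All signs are
independent and uniform.}
\label{tab:design}
\end{table}

\noindent\textbf{The cutoff.}
For $1\le i\le n$ and $2\le k\le K$, let $E_{ik}$ be the event that
\[
 |Z_0|\le d,\qquad x:=|X_i|\in(t_k,t_{k+1}),\qquad
 |X_j|\le u_q/2\ \text{ for all }j\ne i .
\]
These events are disjoint. Since $np(u_q/2)\to0$, we have
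$\Pp(E_{ik})\ge cL^{-1/2}qs(t_k)$.

On $E_{ik}$, by the law of large numbers for the signs, the fraction of
statistics with $|T_j|\ge u$ converges uniformly on $[u_q,t_k]$ to
\[
 w+\frac{b(u-Z_0)+b(u+Z_0)}2+nm-\gamma(u+x-2u_q).
\]
The last term accounts for the detectors of block $i$ whose sign opposes $X_i$
and whose magnitude is below $u+x$. The other detectors all exceed the
threshold.

For small $\gamma$, (i) shows that this limit equals
$\ell_j(u)+\gamma(t_{j+1}-x)$ when $|u-t_j|\le d$. Elsewhere it is less than
$s(u)$, by (ii) and compactness. It is therefore strictly below $s$ on
$[u_q,t_{k-1}]$ and strictly above $s$ at $t_k$. For large $N$ we get
$t_{k-1}<U\le t_k$. Null block $i$ is then rejected and $R/N\le2s(t_k)$, so
$\liminf\FDP\ge w/\{2s(t_k)\}$. By Fatou's lemma,
\[
 \liminf_{N\to\infty}2^{-N}\sum_\epsilon\FDR(\epsilon)
 \ge c\,n(K-1)w\,qL^{-1/2}\ge cq\sqrt L .
\]

Fix a large $N$ and replace $\Sigma$ by $(1-t)\Sigma+tI$. No $p$-value equals a
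critical value with positive probability. So each $\FDR(\epsilon)$ is continuous
as $t\downarrow0$, as in Lemma~2.9 of \citet{Lei}. A small $t>0$ completes the
proof.\qed

\section{Discussion}

Unbounded inflation of the BH procedure needs one of two things: nearly singular
noise, or effect signs that are coordinated with the noise. A simulation that
draws signs at random from a well-conditioned model has neither feature, so
Theorems~\ref{thm:main} and~\ref{thm:fixed} offer an explanation for favorable
numerical evidence of that kind. They also locate the practical risk. When
correlated measurements tend to have effects in the same direction, sign
symmetry is doubtful. Proposition~\ref{prop:aligned} shows that even weak
equicorrelation can then cause inflation, although the design is exchangeable.

Two questions remain. The first is the smallest $\sigma$ that gives bounded
inflation for typical signs. Theorem~\ref{thm:main} allows
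$\sigma\asymp(\log L)/\sqrt L$, whereas Theorem~\ref{thm:singular} does not
quantify $\sigma$. The second is the size of the error at conventional levels
under strong dependence. Under the global null, removing it altogether would
prove the two-sided Simes inequality studied by \citet{Zhang} and \citet{Wei}.

\appendix
\section{Auxiliary lemmas}\label{app}

The first lemma records consequences of the Mills bounds.

\begin{lemma}\label{lem:tails}
The hazard $\lambda$ is increasing, $\lambda(0)>3/4$, and $t<\lambda(t)<t+1/t$
for $t>0$. Consequently $p(u+h)\le e^{-hu}p(u)$ for $u,h\ge0$, and
$r=1/\lambda$ satisfies $r'(t)=tr(t)-1\in(-t^{-2},0)$. For $a\ge1$ and all
real $z$,
\begin{equation}\label{eq:floor}
 \phi(z)\le3a\{\Phib(z)+e^{-2a^2}\}.
\end{equation}
\end{lemma}

\begin{proof}
The first sentence is classical; see also Lemma~A.2 of \citet{Lei}. The second
follows from $(\log p)'=-\lambda$ and $r(t)>t/(1+t^2)$. For \eqref{eq:floor},
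use $\lambda(z)\le3a$ when $z\le2a$, and $\phi(z)\le e^{-2a^2}$ otherwise.
\end{proof}

The second lemma lists three standard Gaussian facts.

\begin{lemma}\label{lem:gauss}
Let $G$ be a standard Gaussian vector.
\begin{enumerate}
\item[(a)] If $K$ is symmetric and convex and $e$ is a unit vector, then
$\Pp(G\in K\mid\langle e,G\rangle=x)$ is even in $x$ and nonincreasing in $|x|$.
The convolution of an integrable and a bounded nonnegative function with these
two properties has them too.
\item[(b)] If $Y$ is a smooth bounded vector field with bounded derivative, then
$\E\,\delta(Y)^2\le\E|Y|^2+\E\|\nabla Y\|_{\mathrm{HS}}^2$.
\item[(c)] If $(Z_i,Z_j)$ is standard bivariate normal with correlation
$\Sigma_{ij}$, then
$|\operatorname{Cov}(\1\{Z_i\in A\},\1\{Z_j\in A'\})|\le|\Sigma_{ij}|$ for all
Borel sets $A,A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the conditional probability is even, and it is log-concave by
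\citet{Prekopa}. The statement on convolutions is the one-dimensional case of
\citet{Anderson}. For (b), two Gaussian integrations by parts give
$\E\,\delta(Y)^2=\E|Y|^2+\E\operatorname{tr}\{(\nabla Y)^2\}$. Part (c) follows
by expanding both indicators in Hermite polynomials.
\end{proof}

\end{document}
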